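\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Hidden tail chains over entire extreme episodes\\
of higher-order Markov chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The hidden tail chain of a $k$th order Markov chain is the limit of the
renormalized process after an extreme value $v$. Existing theorems concern a
fixed number of steps, throughout which the process remains extreme. We show
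that, under their assumptions alone, the approximation can fail at a lag that
grows arbitrarily slowly with $v$. We then give conditions under which it holds
over the whole extreme episode. For asymptotically independent chains with
homogeneous norming functionals, whose innovations are dominated by a law with a
logarithmic moment, the necessary and sufficient condition is exponential
stability of the linearized extremal Yule--Walker equations. The logarithmic
moment cannot be weakened. When the kernel converges in total variation, the end
of the episode is described by a unique chain entering from infinity, and an
ergodic chain forgets the extreme value within a bounded window of time. This
happens after order $\log v$ steps under location and scale norming, and after
order $\log\log v$ steps under scale norming only.
\end{abstract}

\section{Introduction}
The behaviour of a Markov chain after a large observation is classically
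described by its tail chain \citep{smith,perfekt,yun,js}. The tail chain
degenerates when the process is asymptotically independent, and a finer
normalization in the manner of \citet{ht} is then required. First-order chains
were treated by \citet{ks} and \citet{pstb}. For a chain $\{X_t\}$ of arbitrary
order $k$, the main theorem of \citet{pct}, hereafter PCT, gives conditions under
which, for every fixed $t$,
\[
\left\{\frac{X_j-a_j(X_0)}{b_j(X_0)}:j=1,\dots,t\right\}\ \Big|\ \{X_0>u\}
\ \overset{d}{\longrightarrow}\ \{Z_j:j=1,\dots,t\}\qquad\text{as }u\to\infty .
\]
The limit is called the hidden tail chain. \citet{cp} extended this result to
decomposable graphs, and \citet{pw} determined how the norming coefficients
propagate along block graphs.

In all of these results the lag is fixed while the level grows, so the limit
never reaches the body of the distribution. In the standard asymptotically
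independent case, $a_t(v)=\alpha_tv$ and $b_t(v)$ is a multiple of $v^\beta$.
Section~3.3 of PCT argues informally that, for $\beta=0$ and geometrically
decaying $\alpha_t$, the chain has returned to the body once $t/\log v\to\infty$.
It leaves the case $0<\beta<1$ undecided.

Our aim is to describe the chain at all lags. One might hope that the assumptions
of PCT suffice for this, at least for stationary chains with exponential margins.
Proposition~\ref{prop:sharp} shows that they do not suffice for any growing range
of lags. Under additional conditions, whose sharpness we establish, we obtain the
following picture for every $\beta\in[0,1)$, given $X_0=v\to\infty$.
\begin{itemize}
\item If $\alpha_tv\to\infty$, then $(X_t-\alpha_tv)/(\alpha_tv)^\beta$ is
approximated by the rescaled hidden tail chain, uniformly in $t$.
\item If $\alpha_tv\to c\in(0,\infty)$ and the ratios $\alpha_t/\alpha_{t-1}$
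converge, then the path seen from time $t$ converges in total variation, without
renormalization, to a chain entering from infinity.
\item If $\alpha_tv\to0$ and the chain is ergodic, then the path from time $t$
onwards is asymptotically stationary.
\end{itemize}
Apart from ergodicity in the last statement, nothing is assumed about the kernel
at moderate levels. Chains with only scale norming are covered by the same
theorems. For asymptotically dependent chains we prove less: we follow the
episode for any fixed fraction of its length, but not to its end. We do not treat
chains that switch between regimes, such as Example~4 of PCT, or the boundary
cases in Example~4 of \citet{pstb}.

Abrupt convergence to equilibrium is known as cutoff. It has been proved for
linear autoregressions with small noise \citep{bl,go} and for nonlinear Langevin
equations with small noise \citep{bhp}. Here the noise depends on the state and
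is specified only asymptotically. We use several established ideas. The role of
the logarithmic moment is familiar from linear recursions \citep{bp}. The step
from square summability to exponential stability is due to \citet{datko}. The
construction of entrance laws by a contraction argument is standard, see for
example \citet{fqz}, and the subadditivity argument for monotone recursions
follows \citet{vincent}.

\paragraph{Organization of the paper.}
Section~\ref{sec:theory} states the general theorems. Section~\ref{sec:rec}
relates their assumptions to the recurrence equations for the norming
coefficients, and Section~\ref{sec:ex} treats two copula families. The proofs are
collected in Appendix~\ref{sec:proofs}.

\paragraph{Some notation.}
For a sequence $\{x_t\}$ we call $\bm x_t=(x_{t-k+1},\dots,x_t)$ its window at
time $t$. Operations on vectors act componentwise. We write $|\cdot|$ for the
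maximum norm and the induced matrix norm, $\LL$ for the law of a random element,
$\|\cdot\|$ for total variation distance, and $F^\leftarrow$ for the quantile
function of $F$. A family of random variables is tight if it is bounded in
probability. The letter $C$ denotes finite positive constants that may change
from line to line.

\section{Theory}\label{sec:theory}
\subsection{Normalization and coupling}
Let $\{X_t:t\ge0\}$ be a real-valued homogeneous Markov chain of order $k$. Write
$\PP_v$ for its law given $X_0=v$, and $\Pi$ for the transition kernel of the
windows $\bm X_t$. Fix measurable functionals $a:\RR^k\to\RR$ and
$b:\RR^k\to(0,\infty)$. Put $\xi_t=\{X_t-a(\bm X_{t-1})\}/b(\bm X_{t-1})$, and let
$K_{\bm x}$ be the law of $\xi_t$ given $\bm X_{t-1}=\bm x$. For positive norming
functions $a_t,b_t$ with $a_0(v)=v$, define
\[
W_t=\frac{X_t-a_t(v)}{b_t(v)},\qquad r_t(v)=\frac{a_t(v)}{b_t(v)},\qquad
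\bm A_t(v,\bm z)=\bm a_{t-1}(v)+\bm b_{t-1}(v)\,\bm z .
\]
The extreme episode consists of the lags at which $r_t(v)$ is large. With
$\psi^a_{t,v}(\bm z)=\{a(\bm A_t(v,\bm z))-a_t(v)\}/b_t(v)$ and
$\psi^b_{t,v}(\bm z)=b(\bm A_t(v,\bm z))/b_t(v)$, we have
\begin{equation}\label{eq:W}
W_t=\psi^a_{t,v}(\bm W_{t-1})+\psi^b_{t,v}(\bm W_{t-1})\,\xi_t,\qquad t\ge k .
\end{equation}
The first two assumptions are versions of Assumptions $A_1$ and $A_2$ of PCT. They
are uniform in the lag, and the limiting innovations enter additively.

\begin{description}
\item[Assumption $C_1$.] \emph{(initial states)} As $v\to\infty$, we have
$r_t(v)\to\infty$ for each fixed $t$, and under $\PP_v$ the window $\bm W_{k-1}$
converges in distribution to a random vector $\bm Z_{k-1}$ in $\RR^k$.
\item[Assumption $C_2$.] \emph{(limit of the kernel)} There are a constant
$\Lambda\ge1$, $\Lambda$-Lipschitz functions $\psi_t:\RR^k\to\RR$ with
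$|\psi_t(\bm0)|\le\Lambda$, numbers $\sigma_t\in[1/\Lambda,\Lambda]$ and a
non-degenerate law $K$ on $\RR$ such that:
\begin{enumerate}
\item[$(i)$] for every $\delta>0$ there is $\eta>0$ such that, whenever $t\ge k$
and $1+|\bm z|\le\eta\,r_t(v)$,
\[
|\psi^a_{t,v}(\bm z)-\psi_t(\bm z)|\le\delta(1+|\bm z|),\qquad
|\psi^b_{t,v}(\bm z)-\sigma_t|\le\delta;
\]
\item[$(ii)$] $K_{\bm A_t(v,\bm z)}$ converges weakly to $K$ along every sequence
of triples $(t,v,\bm z)$ with $t\ge k$, $\bm z$ bounded and $r_t(v)\to\infty$.
\end{enumerate}
\end{description}
The hidden tail chain starts from $\bm Z_{k-1}$ and evolves by
\begin{equation}\label{eq:Z}
Z_t=\psi_t(\bm Z_{t-1})+\sigma_t\eps_t,\qquad t\ge k,
\end{equation}
where the $\eps_t$ are i.i.d.\ with law $K$. We always couple the two chains as
follows. The initial windows are coupled so that $\bm W_{k-1}-\bm Z_{k-1}\to\bm0$
in probability as $v\to\infty$. With i.i.d.\ uniform variables $U_t$, independent
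of these windows, we then set $\xi_t=K^\leftarrow_{\bm X_{t-1}}(U_t)$ and
$\eps_t=K^\leftarrow(U_t)$.

\subsection{Approximation over the whole episode}
Two further assumptions prevent the errors from accumulating. The constant
$\Lambda$ may be enlarged where necessary.
\begin{description}
\item[Assumption $C_3$.] \emph{(stability)} There is $\theta\in(0,1)$ such that:
\begin{enumerate}
\item[$(i)$] any two solutions of $z_j=\psi_j(\bm z_{j-1})+u_j$, $j>s\ge k-1$, with
the same real inputs $u_j$ satisfy
$|\bm z_t-\bm z'_t|\le\Lambda\theta^{t-s}|\bm z_s-\bm z'_s|$ for $t\ge s$;
\item[$(ii)$] $r_t(v)\le\Lambda\theta^{t-s}r_s(v)$ for $0\le s\le t$.
\end{enumerate}
\item[Assumption $C_4$.] \emph{(tails of the innovations)} There are $\eta_0>0$ and
a non-increasing function $Q$ with $\int_1^\infty Q(y)\,dy/y<\infty$ such that
$K_{\bm A_t(v,\bm z)}\{\xi:|\xi|>y\}\le Q(y)$ whenever $y>0$, $t\ge k$ and
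$1+|\bm z|\le\eta_0r_t(v)$.
\end{description}
We say that the chain is \emph{tight over the episode} if for every $\delta>0$
there is $L$ such that $\PP_v(|W_t|>L)\le\delta$ whenever $v\ge L$ and
$r_t(v)\ge L$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions $C_1$--$C_3$ hold.
\begin{enumerate}
\item[$(i)$] The chain is tight over the episode if and only if $\{Z_t\}$ is tight
and, for every $\delta>0$,
\begin{equation}\label{eq:unif}
\lim_{L\to\infty}\ \sup\big\{\PP_v(|W_t-Z_t|>\delta):\ v\ge L,\ t\ge0,\
r_t(v)\ge L\big\}=0 .
\end{equation}
\item[$(ii)$] If Assumption $C_4$ also holds, then the chain is tight over the
episode, so that \eqref{eq:unif} holds. Moreover, for every $\delta>0$ there is $L$
such that, whenever $v\ge L$ and $r_T(v)\ge L$,
\begin{equation}\label{eq:path}
\PP_v\Big(\max_{0\le t\le T}\Big|\frac{X_t}{a_t(v)}-1\Big|>\frac{L}{r_T(v)}\Big)
\le\delta .
\end{equation}
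\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that each $r_t$ is non-decreasing and that the normalized excess of $X_0$
over $u$ converges in distribution to $E_0$, as in Assumption $A_0$ of PCT. We may
integrate \eqref{eq:unif} over $v>u$. Given $X_0>u$, the law of the normalized
excess and $(W_{t_1},\dots,W_{t_m})$, with $v=X_0$, then merges in the bounded
Lipschitz metric with that of $(E_0,Z_{t_1},\dots,Z_{t_m})$, where $E_0$ is
independent of $\{Z_t\}$. This holds for any lags $t_i=t_i(u)$ with
$r_{t_i}(u)\to\infty$, whereas Theorem~1 of PCT requires fixed lags. The range
cannot be enlarged in general. Indeed, a positive chain satisfies $W_t>-r_t(v)$,
while the support of $K$ may be unbounded below.
\end{remark}

The next result shows that some condition like $C_4$ is indispensable, and that
the logarithmic moment is the exact threshold for a condition of this form.

\begin{proposition}\label{prop:sharp}
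Let $\rho\in(0,1)$. For each of the following properties there is a stationary
reversible first-order chain with unit exponential margins that has the property
and satisfies $C_1$--$C_3$, with $a_t(v)=\rho^{2t}v$, $b_t(v)=\rho^tv^{1/2}$, $K$
normal and $\|K_x-K\|\to0$ as $x\to\infty$.
\begin{enumerate}
\item[$(i)$] For a prescribed integer-valued function $T(v)\to\infty$, the variable
$X_{T(v)}$ is tight under $\PP_v$ as $v\to\infty$.
\item[$(ii)$] For a prescribed non-increasing $Q$ with $Q(y)\to0$ and
$\int_1^\infty Q(y)\,dy/y=\infty$, we have
$K_x\{|\xi|>y\}\le Q(y)+Ce^{-y/C}$ for all $y>0$ and all large $x$. Nevertheless,
$X_{T(v)}$ is tight for some $T(v)$ with $a_{T(v)}(v)\to\infty$.
\end{enumerate}
\end{proposition}
These chains satisfy all the assumptions of Theorem~1 of PCT. Yet if
$T(v)=o(\log v)$ in $(i)$, then $W_{T(v)}\to-\infty$ in probability, while
$\{Z_t\}$ is tight.

\subsection{Return to the body of the distribution}
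When $r_t(v)$ is bounded, the limit depends on the whole kernel. Its existence,
however, follows from an assumption on extreme states only. By Scheff\'e's lemma,
this assumption holds when the normalized transition densities converge to the
density of $K$.
\begin{description}
\item[Assumption $C_5$.] \emph{(densities)} The law $K$ has a Lebesgue density, and
the convergence in $C_2(ii)$ holds in total variation.
\end{description}

\begin{theorem}\label{thm:entrance}
Suppose that Assumptions $C_1$--$C_5$ hold. Let $v_n\to\infty$ and $T_n\to\infty$
be such that $a_{T_n+s}(v_n)\to x_s\in(0,\infty)$ and
$b_{T_n+s}(v_n)\to y_s\in(0,\infty)$ for every $s\in\ZZ$. Then there is a Markov
chain $\{Y_t:t\in\ZZ\}$ with kernel $\Pi$, unique in law, such that
$(Y_s-x_s)/y_s$ is tight as $s\to-\infty$. Under $\PP_{v_n}$,
\[
\big\|\LL(X_{T_n+t}:t\ge s)-\LL(Y_t:t\ge s)\big\|\to0\qquad\text{for every }s\in\ZZ .
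\]
\end{theorem}

We call the chain \emph{ergodic} if there is a law $\mu$ with
$\|\Pi^n(\bm x,\cdot)-\mu\|\to0$ for every $\bm x$ in its state space. In that case
we put $d(v,t)=\|\PP_v(\bm X_t\in\cdot)-\mu\|$ for $t\ge k-1$.

\begin{corollary}[Cutoff]\label{cor:cutoff}
Let the chain be ergodic and satisfy $C_1$--$C_5$ with $a_t(v)=\alpha_tv$ and
$b_t(v)=(\alpha_tv)^\beta$. Assume that $\beta\in[0,1)$ and that
$\alpha_t/\alpha_{t-1}$ is bounded away from $0$ and $\infty$. Let $v\to\infty$.
\begin{enumerate}
\item[$(i)$] If $\alpha_tv\to\infty$ then $d(v,t)\to1$. If $\alpha_tv\to0$ then
$d(v,t)\to0$.
\item[$(ii)$] Suppose that $\alpha_t/\alpha_{t-1}\to\lambda$. Let $Y^{(c)}$ be the
chain of Theorem~\ref{thm:entrance} with $x_s=c\lambda^s$ and $y_s=x_s^\beta$, and
put $\Psi(c)=\|\LL(\bm Y^{(c)}_0)-\mu\|$. Then $\Psi$ is continuous,
$\Psi(0+)=0$, $\Psi(\infty)=1$, and
\[
\sup_{t\ge k-1}|d(v,t)-\Psi(\alpha_tv)|\to0 .
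\]
If $\alpha_Tv\to c\in(0,\infty)$, then for every level $\ell$ the centred return
time $\inf\{t:X_t\le\ell\}-T$ converges in distribution to
$\inf\{t\in\ZZ:Y^{(c)}_t\le\ell\}$, which is almost surely greater than $-\infty$.
\end{enumerate}
\end{corollary}

\section{Recurrence equations and the duration of an episode}\label{sec:rec}
\subsection{Asymptotically independent chains with location and scale norming}
Let $\alpha_0=1$ and $\alpha_1,\dots,\alpha_{k-1}>0$. Define the remaining
coefficients by the extremal Yule--Walker equations of PCT,
$\alpha_t=a(\bm\alpha_{t-1})$ for $t\ge k$, and put
$\bm\omega_t=\bm\alpha_{t-1}/\alpha_t$.
\begin{description}
\item[Assumption $H$.] \emph{(homogeneous functionals)} On an open cone
$\mathcal C\subseteq(0,\infty)^k$, the functional $a$ is positive, continuously
differentiable and $1$-homogeneous, and $b$ is continuous and
$\beta$-homogeneous, with $\beta\in[0,1)$. The $\alpha_t$ are positive and the
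$\bm\omega_t$ lie in a compact subset of $\mathcal C$. Assumptions $C_1$ and
$C_2(ii)$ hold with $a_t(v)=\alpha_tv$, $b_t(v)=(\alpha_tv)^\beta$ and a
non-degenerate $K$.
\end{description}
We show in Appendix~\ref{sec:proof3} that $C_2(i)$ then holds, with hidden tail
chain
\begin{equation}\label{eq:lin}
Z_t=\sum_{i=1}^k\phi_{t,i}Z_{t-i}+\sigma_t\eps_t,\qquad
\phi_{t,i}=\Big(\frac{\alpha_{t-i}}{\alpha_t}\Big)^{\beta}
(\nabla a)_{k+1-i}(\bm\omega_t),\qquad \sigma_t=b(\bm\omega_t).
\end{equation}
The process $\alpha_t^\beta Z_t$ is the hidden tail chain in Corollary~2 of PCT.
Write \eqref{eq:lin} as $\bm Z_t=\bm J_t\bm Z_{t-1}+\sigma_t\eps_t\bm e$, where
$\bm e=(0,\dots,0,1)^\top$, and put $\bm J_{t,s}=\bm J_t\cdots\bm J_{s+1}$. We call
the recurrence \emph{stable} if $|\bm J_{t,s}|\le C\theta^{t-s}$ for some
$\theta\in(0,1)$ and all $t\ge s\ge k-1$.

\begin{theorem}\label{thm:iff}
Suppose that Assumption $H$ holds.
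\begin{enumerate}
\item[$(i)$] The hidden tail chain is tight if and only if the recurrence is stable
and $\int\log^+|y|\,K(dy)<\infty$. Both conditions are necessary for tightness of
the chain over the episode.
\item[$(ii)$] If the recurrence is stable, then $C_1$--$C_3$ hold and
$\alpha_t\to0$ geometrically fast.
\item[$(iii)$] Under $C_4$, tightness over the episode, tightness of $\{Z_t\}$ and
stability of the recurrence are equivalent, and they imply \eqref{eq:unif} and
\eqref{eq:path}.
\end{enumerate}
\end{theorem}

Stability is easy to check in the two most common situations.

\begin{proposition}\label{prop:check}
Suppose that Assumption $H$ holds.
\begin{enumerate}
\item[$(i)$] Let $\mathcal C=(0,\infty)^k$ and let $a$ be non-decreasing in each
argument. Then $a(\lambda^{-k},\dots,\lambda^{-1})=1$ has a unique positive root
$\lambda$, and $\alpha_t/\lambda^t$ is bounded away from $0$ and $\infty$, so the
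condition on $\bm\omega_t$ is automatic. The recurrence is stable if and only if
$a(1,\dots,1)<1$. If all partial derivatives of $a$ are positive, then
$\alpha_t/\lambda^t$ converges.
\item[$(ii)$] Let $\alpha_t/\alpha_{t-1}$ converge, so that $\phi_{t,i}\to\phi_i$
and $\sigma_t\to\sigma$. The recurrence is stable if and only if all roots of
$x^k-\sum_i\phi_ix^{k-i}$ have modulus less than one. If $\{Z_t\}$ is tight, the
finite-dimensional laws of $\{Z_{T+t}\}$ converge as $T\to\infty$ to those of the
stationary solution of $Z_t=\sum_i\phi_iZ_{t-i}+\sigma\eps_t$.
\end{enumerate}
\end{proposition}

Consider an ergodic chain satisfying $H$, $C_4$ and $C_5$, with $a$ non-decreasing
on $(0,\infty)^k$ and $a(1,\dots,1)<1$. By Corollary~\ref{cor:cutoff}, it returns
to equilibrium at time
\[
\frac{\log v}{\log(1/\lambda)}+O(1),
\]
whatever the value of $\beta\in[0,1)$. The class $a_{\mathcal M}$ in Section~4 of
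PCT, with positive weights and a finite non-zero exponent, meets these conditions
on $a$. Note also where the stationary autoregression arises. It describes the
fluctuations of $X_t$ when $t\to\infty$ and $\alpha_tv\to\infty$, that is, before
the return to the body.

\begin{remark}
Geometric decay of $\alpha_t$ does not imply stability. Take $k=2$,
$\alpha_1=\lambda\in(0,1)$ and $a(x_1,x_2)=\lambda^{1+p}x_1^px_2^{1-p}$. Then
$\alpha_t=\lambda^t$ for every $p\in\RR$. The roots in
Proposition~\ref{prop:check}$(ii)$ are $\lambda^{1-\beta}$ and
$-p\lambda^{1-\beta}$, so stability requires $|p|<\lambda^{\beta-1}$.
\end{remark}

\subsection{Asymptotically independent chains with only scale norming}
This case reduces to Section~\ref{sec:theory} after taking logarithms. Put
$\beta_t=\beta^{\lceil t/k\rceil}$, as in Corollary~3 of PCT.

\begin{corollary}\label{cor:scale}
Let $\{X_t\}$ be positive. Let $b$ be continuous, non-decreasing and
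$\beta$-homogeneous on $[0,\infty)^k$, and positive except at the origin, with
$\beta\in(0,1)$. Suppose that $(X_1,\dots,X_{k-1})/v^\beta$ converges under
$\PP_v$ to a law on $(0,\infty)^{k-1}$. Suppose also that the law of
$\log\{X_k/b(\bm x)\}$ given $\bm X_{k-1}=\bm x$ converges weakly to a
non-degenerate $K$ as $\min_ix_i\to\infty$, and that its tails are bounded by a
function $Q$ as in $C_4$ when $\min_ix_i$ is large.

Then $\{\log X_t\}$ satisfies $C_1$--$C_4$, with location norming $\beta_t\log v$
and unit scale. Hence $X_t/v^{\beta_t}$ is approximated by its hidden tail chain
uniformly over the lags with $\beta_t\log v\to\infty$. If $K$ has a density, the
convergence to $K$ holds in total variation and the chain is ergodic, then
$d(v,t)\to1$ or $d(v,t)\to0$ according as
\[
t-\frac{k\log\log v}{\log(1/\beta)}\ \to\ -\infty\quad\text{or}\quad+\infty .
\]
\end{corollary}

\subsection{Asymptotically dependent chains}
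Here the recursion is not contracting, so the errors of successive steps add up
and a rate of convergence enters the result.

\begin{proposition}\label{prop:AD}
Let $b\equiv1$, and let $a$ be non-decreasing with
$a(\bm x+y\bm1)=a(\bm x)+y$ for all $y\in\RR$. Let $C_1$ hold with $a_t(v)=v$ and
$b_t(v)=1$. Suppose that $K$ has a finite mean and that
$\int_0^1|K^\leftarrow_{\bm x}(u)-K^\leftarrow(u)|\,du\le\Delta(r)$ for
$\bm x\in[r,2r]^k$, where $\Delta(r)\downarrow0$ as $r\to\infty$. Then the tail
chain $Z_t=a(\bm Z_{t-1})+\eps_t$ satisfies $Z_t/t\to-\gamma$ almost surely, for a
constant $\gamma$. If $\gamma>0$, $0<s<1/\gamma$ and $c=(1-\gamma s)/2$, then
\[
\max_{t\le sv}|X_t-v-Z_t|=o_p(1)+O_p\{v\Delta(cv)\}\qquad\text{as }v\to\infty .
\]
\end{proposition}
In particular $X_{\lfloor sv\rfloor}/v\to1-\gamma s$ in probability. If
$\Delta(r)=o(1/r)$, the tail chain is accurate to $o_p(1)$ at all lags up to $sv$
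simultaneously.

\section{Results for kernels based on copula families}\label{sec:ex}
Both examples are stationary with unit exponential margins. The convergence of
their initial states is given in Examples~1 and~2 of PCT, following \citet{ht}.
Both have a positive transition density, and so are ergodic by Doob's theorem.

\begin{example}[Gaussian copula]\label{ex:gauss}
Let $X_t=h(N_t)$, where $h=-\log(1-\Phi)$ and $\{N_t\}$ is a stationary Gaussian
autoregression of order $k$ with unit variance, coefficients $\phi_i$ and
innovation variance $\sigma^2$. Suppose that its correlations $\rho_t$ are
positive, with $\rho_t/\rho_{t-1}$ bounded away from $0$ and $\infty$. The
$\phi_i$ may have either sign. Take $a(\bm x)=(\sum_i\phi_ix_{k+1-i}^{1/2})^2$ and
$b=a^{1/2}$ on the cone where the sum is positive. Then $\alpha_t=\rho_t^2$,
$\beta=1/2$ and $\phi_{t,i}=\phi_i$, so the recurrence is stable.

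Given a past window $\bm x$, the next state is $h(m+\sigma N)$, where $N$ is
standard normal and $m=\sum_i\phi_ih^{-1}(x_{k+1-i})$. Let $\bm x\to\infty$ with
directions in a compact subset of the cone, and write $a=a(\bm x)$. Since
$h(y)=y^2/2+O(\log y)$ as $y\to\infty$, we have
$m=(2a)^{1/2}+O(a^{-1/2}\log a)$ and $h(m)=a+O(\log a)$. Moreover $h'(y)\sim y$ as
$y\to\infty$, and $0<h'(y)\le1+|y|$ for all $y$. Thus
$\xi=\{h(m+\sigma N)-a\}/a^{1/2}$ is an increasing function of $N$ that converges
locally uniformly, together with its derivative, to $2^{1/2}\sigma N$. It also
satisfies $|\xi|\le C(1+N^2)$. Hence $H$, $C_4$ and $C_5$ hold.

If $\rho_t/\rho_{t-1}\to\varrho$, the uniqueness in Theorem~\ref{thm:entrance}
identifies $Y^{(c)}_t$ as $h\{(2c)^{1/2}\varrho^t+N_t\}$. Therefore
\[
\Psi(c)=2\Phi\big\{(c\,\bm m^\top\bm\Sigma^{-1}\bm m/2)^{1/2}\big\}-1,
\]
where $\bm m=(\varrho^{1-k},\dots,\varrho^{-1},1)^\top$ and $\bm\Sigma$ is the
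covariance matrix of $\bm N_t$. Cutoff in the linear Gaussian case can also be
obtained by direct calculation, as in \citet{bl}.
\end{example}

\begin{example}[Inverted logistic copula]
Let $(X_0,\dots,X_k)$ have survivor function $g(\sum_ix_i^{1/\nu})$, where
$g(s)=\exp(-s^\nu)$ and $\nu\in(0,1)$. For a past window $\bm x$, put
$s=\sum_ix_i^{1/\nu}$ and $b(\bm x)=s^{\nu(1-\nu)}$, so that $\beta=1-\nu$. The
conditional survivor function of $X_k^{1/\nu}$ is $g^{(k)}(s+y)/g^{(k)}(s)$, and
$-g^{(k+1)}(s)/g^{(k)}(s)\sim\nu s^{\nu-1}$ as $s\to\infty$. Hence
$\{X_k/b(\bm x)\}^{1/\nu}$ has hazard rate
\[
\nu(1+s^{-\nu}y)^{\nu-1}\{1+o(1)\},\qquad\text{uniformly in }y\ge0 .
\]
Its density therefore converges to $\nu e^{-\nu y}$. For large $s$ the hazard rate
lies between $\nu(1+y)^{\nu-1}/2$ and $2\nu$, which gives uniform exponential
bounds on both tails of $\log\{X_k/b(\bm x)\}$. All conclusions of
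Corollary~\ref{cor:scale} apply. The chain returns to equilibrium at time
$k\log\log v/\log\{1/(1-\nu)\}+O(1)$.
\end{example}

\appendix
\section{Proofs}\label{sec:proofs}
\subsection{Preparatory results}
\begin{lemma}\label{lem:inputs}
Under $C_3(i)$, solutions of $z_j=\psi_j(\bm z_{j-1})+u_j$ and
$z'_j=\psi_j(\bm z'_{j-1})+u'_j$ satisfy
\[
|\bm z_t-\bm z'_t|\le\Lambda\theta^{t-s}|\bm z_s-\bm z'_s|
+\Lambda\sum_{j=s+1}^t\theta^{t-j}|u_j-u'_j| .
\]
\end{lemma}
\begin{proof}
Pass from one solution to the other by changing first the initial window and then
one input at a time. Changing $u_j$ moves the window at time $j$ by
$|u_j-u'_j|$. Apply $C_3(i)$ to each change.
\end{proof}

\begin{lemma}\label{lem:envelope}
Assume $C_2$--$C_4$ and fix $q\in(1,1/\theta)$. There are constants $B$ and $L_0$
such that, if $M\ge1$, $T\ge k-1$ and $r_T(v)\ge L_0M$, then
\[
\PP_v\big(|\bm W_t|\le BMq^{T-t}\text{ for }k-1\le t\le T\big)
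\ge1-\PP_v(|\bm W_{k-1}|>M)-\sum_{i\ge0}Q(Mq^i).
\]
\end{lemma}
\begin{proof}
Put $\delta=(1-\theta q)/(2\Lambda q)$ and take $\eta\le\eta_0$ as in $C_2(i)$. Put
\[
B=2\Lambda+\frac{4\Lambda(\Lambda+1)}{1-\theta q},\qquad
L_0=\frac{2Bq\Lambda}{\eta}.
\]
By $C_3(ii)$ we have $q^{T-j}\le\Lambda r_j(v)/r_T(v)$ for $j\le T$. Consequently,
for $k\le j\le T$,
\begin{equation}\label{eq:region}
|\bm W_{j-1}|\le BMq^{T-j+1}\quad\text{implies}\quad
1+|\bm W_{j-1}|\le\eta\,r_j(v).
\end{equation}

Suppose that $|\bm W_{k-1}|\le M$ and $|\xi_j|\le Mq^{T-j}$ for $k\le j\le t$. We
show by induction on $t\le T$ that $|\bm W_t|\le BMq^{T-t}$. Regard $W$ as a
solution with inputs $u_j=W_j-\psi_j(\bm W_{j-1})$, and the zero sequence as a
solution with inputs $-\psi_j(\bm0)$. By the induction hypothesis,
\eqref{eq:region}, \eqref{eq:W} and $C_2(i)$, for $k\le j\le t$,
\[
|u_j+\psi_j(\bm0)|\le\delta(1+|\bm W_{j-1}|)+(\Lambda+1)|\xi_j|+\Lambda
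\le(\delta Bq+2\Lambda+2)Mq^{T-j}.
\]
Lemma~\ref{lem:inputs} gives
\[
|\bm W_t|\le\Lambda M+\frac{\Lambda(\delta Bq+2\Lambda+2)}{1-\theta q}Mq^{T-t}
\le BMq^{T-t},
\]
which completes the induction.

Now suppose that $|\bm W_{k-1}|\le M$ and that no index before $j$ has violated
its bound on $|\xi|$. Then \eqref{eq:region} applies at $j$. By $C_4$, the
conditional probability of $|\xi_j|>Mq^{T-j}$ is at most $Q(Mq^{T-j})$. Summing
over the first violating index proves the lemma.
\end{proof}

For $s\ge k-1$, let $W^{s,\bm z}$ and $Z^{s,\bm z}$ be the solutions of \eqref{eq:W}
and \eqref{eq:Z} that have window $\bm z$ at time $s$ and are driven by
$U_{s+1},U_{s+2},\dots$.

\begin{lemma}\label{lem:finite}
Assume $C_2$ and fix $m$ and $M$. As $\min_{s<j\le s+m}r_j(v)\to\infty$, we have
$\max_{s<j\le s+m}|W^{s,\bm z}_j-Z^{s,\bm z}_j|\to0$ in probability, uniformly in
$s$, $v$ and $|\bm z|\le M$. Under $C_5$, the total variation distance between the
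laws of the two $m$-step paths also tends to zero uniformly.
\end{lemma}
\begin{proof}
We omit the superscripts. The bounds on $\psi_j$ and $\sigma_j$ show that the
$m$-step path of $Z$ is uniformly tight. Suppose that
$\bm W_{j-1}-\bm Z_{j-1}\to\bm0$ in probability, so that $\bm W_{j-1}$ is tight.
Weak convergence implies convergence of quantile functions almost everywhere, and
$U_j$ is independent of the past. Hence $C_2(ii)$ gives $\xi_j-\eps_j\to0$ in
probability. By $C_2(i)$, each term on the right of
\begin{align*}
W_j-Z_j={}&(\psi^a_{j,v}-\psi_j)(\bm W_{j-1})
+\{\psi_j(\bm W_{j-1})-\psi_j(\bm Z_{j-1})\}\\
&+\{\psi^b_{j,v}(\bm W_{j-1})-\sigma_j\}\xi_j+\sigma_j(\xi_j-\eps_j)
\end{align*}
tends to zero in probability. The first claim follows by induction.

Translation and dilation act continuously on densities in $L^1$. Under $C_5$, the
one-step laws of the two chains from a common window therefore merge in total
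variation, uniformly over bounded windows. Couple them maximally at each of the
$m$ steps, and use the tightness of the path of $Z$.
\end{proof}

Together with $C_1$, Lemma~\ref{lem:finite} gives $W_t-Z_t\to0$ in probability for
each fixed $t$, as in Theorem~1 of PCT. Thus, under $C_1$ and $C_2$ alone,
\begin{equation}\label{eq:tight}
\text{tightness over the episode implies tightness of }\{Z_t\}.
\end{equation}

\begin{lemma}\label{lem:merge}
Assume $C_2$, $C_3$ and $C_5$. For every $M$ and $\delta>0$ there are $m$ and $L$
such that $\|\LL(\bm W^{s,\bm z}_{s+m})-\LL(\bm W^{s,\bm z'}_{s+m})\|\le\delta$
whenever $s\ge k-1$, $|\bm z|,|\bm z'|\le M$ and $r_{s+m}(v)\ge L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite} and $C_3(ii)$, it suffices to find $m$ such that the
corresponding distance for $Z$ is at most $\delta/2$. Use the same innovations for
the first $m-k$ steps. The two windows then differ by at most
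$\zeta=2\Lambda M\theta^{m-k}$. Couple each of the remaining $k$ steps maximally.
As long as these couplings succeed, the windows differ by at most $\zeta$, so the
next step fails with probability at most
$\sup_{|y|\le\Lambda^2\zeta}\|\LL(\eps_k+y)-K\|$. This tends to zero as
$m\to\infty$, because $K$ has a density. After $k$ successes the windows coincide.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:entrance} and
Corollary~\ref{cor:cutoff}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(i)$ Tightness of $\{Z_t\}$ and \eqref{eq:unif} clearly imply tightness over the
episode. For the converse, $\{Z_t\}$ is tight by \eqref{eq:tight}. Lags below
$k-1$ are covered by $C_1$. Let $T\ge k-1$, and note that
$r_j(v)\ge r_T(v)/\Lambda$ for $j\le T$. Fix $m$ and put $s=\max(k-1,T-m)$. By
$C_3(i)$,
\[
|\bm W_T-\bm Z_T|\le|\bm W_T-\bm Z_T^{s,\bm W_s}|
+\Lambda\theta^{T-s}|\bm W_s-\bm Z_s| .
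\]
Let $v\to\infty$ and $r_T(v)\to\infty$. Then $\bm W_s$ is tight, with a bound that
does not depend on $m$. The first term tends to zero in probability by
Lemma~\ref{lem:finite}, applied conditionally on the past at time $s$. If $s=k-1$,
so does the second. Otherwise the second term is $\Lambda\theta^m$ times a tight
variable. Letting $m\to\infty$ proves \eqref{eq:unif}.

$(ii)$ We have
$\sum_{i\ge0}Q(Mq^i)\le(\log q)^{-1}\int_{M/q}^\infty Q(y)\,dy/y\to0$ as
$M\to\infty$. Lemma~\ref{lem:envelope} and $C_1$ therefore give tightness over the
episode. On the event in that lemma, for $0\le t\le T$,
\[
\Big|\frac{X_t}{a_t(v)}-1\Big|=\frac{|W_t|}{r_t(v)}
\le\frac{BMq^{T-t}\Lambda\theta^{T-t}}{r_T(v)}\le\frac{\Lambda BM}{r_T(v)} .
\]
This proves \eqref{eq:path}. The case $T<k-1$ follows directly from $C_1$ and
$C_3(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entrance}]
By $C_3(ii)$, $x_s/y_s=\lim_nr_{T_n+s}(v_n)$ tends to infinity as $s\to-\infty$.
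Put $D_s(M)=\{\bm x:|(\bm x-\bm x_s)/\bm y_s|\le M\}$ and fix $\delta>0$. By
tightness over the episode there is $M$ such that, for every sufficiently negative
$s$,
\begin{equation}\label{eq:box}
\PP_{v_n}\{\bm X_{T_n+s}\in D_s(M)\}\ge1-\delta\qquad\text{for all large }n .
\end{equation}
For large $n$, the set $D_s(M)$ is contained in
$\{\bm A_{T_n+s+1}(v_n,\bm z):|\bm z|\le M+1\}$. Total variation distance is
invariant under affine changes of coordinates. Lemma~\ref{lem:merge} therefore
gives $m$ such that, for every sufficiently negative $s$,
\[
\|\Pi^m(\bm x,\cdot)-\Pi^m(\bm x',\cdot)\|\le\delta\qquad
\text{for all }\bm x,\bm x'\in D_s(M).
\]
Hence any two laws that give mass at least $1-\delta$ to $D_s(M)$ are within
$3\delta$ of each other after $m$ or more steps.

Given $t\in\ZZ$, apply this with $s\le t-m$. It follows that $\LL(\bm X_{T_n+t})$ is
a Cauchy sequence in total variation. Its limits $\mu_t$ satisfy
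$\mu_t\Pi=\mu_{t+1}$, so they define a chain $\{Y_t:t\in\ZZ\}$ with kernel $\Pi$.
The paths converge because, for a common kernel, the distance between the laws of
two paths equals that between the laws of their initial windows. The required
tightness of $Y$ follows from \eqref{eq:box}.

Finally, let $Y'$ be another chain with the stated property. After enlarging $M$,
both $\LL(\bm Y_s)$ and $\LL(\bm Y'_s)$ give mass at least $1-\delta$ to $D_s(M)$
for all sufficiently negative $s$. Hence
$\|\LL(\bm Y_t)-\LL(\bm Y'_t)\|\le3\delta$ for every $t$ and every $\delta>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
Here $r_t(v)=(\alpha_tv)^{1-\beta}$, and $\alpha_t\to0$ by $C_3(ii)$.

$(i)$ If $\alpha_tv\to\infty$, then $X_t\to\infty$ in probability by
\eqref{eq:path}, so $d(v,t)\to1$. Let $\alpha_{t_n}v_n\to0$ and put
$T_n=\min\{t:\alpha_tv_n\le1\}$. Then $T_n\to\infty$. Since the ratios
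$\alpha_t/\alpha_{t-1}$ are bounded above and below, $t_n-T_n\to\infty$, and every
subsequence has a further subsequence along which $\alpha_{T_n+s}v_n$ converges in
$(0,\infty)$ for all $s$. Along it, Theorem~\ref{thm:entrance} gives
\[
d(v_n,t_n)\le o(1)+\|\LL(\bm Y_0)\Pi^{t_n-T_n}-\mu\| ,
\]
which tends to zero by ergodicity and dominated convergence.

$(ii)$ Set $\Psi(0)=0$ and $\Psi(\infty)=1$. By $(i)$ and
Theorem~\ref{thm:entrance}, $d(v_n,t_n)\to\Psi(c)$ whenever $v_n\to\infty$ and
$\alpha_{t_n}v_n\to c\in[0,\infty]$. Given $c_n\in(0,\infty)$ with $c_n\to c$,
choose $t_n$ so large that $v_n=c_n/\alpha_{t_n}\ge n$ and
$|d(v_n,t_n)-\Psi(c_n)|\le1/n$. This shows that $\Psi(c_n)\to\Psi(c)$. Uniform
convergence follows from the compactness of $[0,\infty]$.

For the return time, fix $\delta>0$. By \eqref{eq:path} and $C_3(ii)$, if $s$ is
sufficiently negative, the probability that $X_t\le\ell$ for some $t\le T+s$ is
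eventually at most $\delta$. By Theorem~\ref{thm:entrance}, the same bound holds
for $Y^{(c)}$ on every finite set of times up to $s$, and hence on all times up to
$s$. Outside these events, the two return times are the same function of the paths
after time $s$, and the laws of these paths converge in total variation.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}
Let $\pi_0$ be the kernel of Example~\ref{ex:gauss} with $k=1$ and correlation
$\rho$. It is reversible with respect to the unit exponential law $\mu$. Let
$p:(0,\infty)\to(0,1/2]$ be non-increasing, with $p(x)\to0$ as $x\to\infty$. Define
\begin{gather*}
\bar p(x)=\int p(x\vee y)\,\pi_0(x,dy),\qquad
\tilde\mu(dy)=\frac{\bar p(y)\,\mu(dy)}{\int\bar p\,d\mu},\\
\pi(x,dy)=\{1-p(x\vee y)\}\,\pi_0(x,dy)+\bar p(x)\,\tilde\mu(dy).
\end{gather*}
The measure $\mu(dx)\pi(x,dy)$ is symmetric, so $\pi$ is reversible with respect to
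$\mu$. Also $\|\pi(x,\cdot)-\pi_0(x,\cdot)\|\le\bar p(x)\le p(x)\to0$. Thus $\pi$
satisfies $C_1$--$C_3$ and $C_5$ with the same $a$, $b$ and $K$ as $\pi_0$.

The new chain follows a $\pi_0$-chain $X^0$ until a move is rejected. A move from
$x$ to $y$ is rejected with probability $p(x\vee y)$, and the chain then restarts
from $\tilde\mu$. Since $\tilde\mu\le C\mu$ and $\mu$ is invariant,
\[
\PP_v(X_T>y)\le\PP_v(\text{no rejection up to time }T)+Ce^{-y}.
\]
Suppose that $\rho^{2T}v\to\infty$. By \eqref{eq:path}, with probability tending to
one, $X^0_t\le2\rho^{2t}v$ for all $t\le T$. Hence
\begin{equation}\label{eq:kill}
\PP_v(\text{no rejection up to time }T)
\le\exp\Big\{-\sum_{t=0}^{T-1}p(2\rho^{2t}v)\Big\}+o(1).
\end{equation}
It remains to choose $p$ so that the sum diverges.

$(i)$ The probability of no rejection decreases with $T$, so we may assume that
$T(v)\le\log\log v$ for large $v$. Put
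$p(x)=\min[1/2,\{\inf_{w\ge x/2}T(w)\}^{-1/2}]$. The sum in \eqref{eq:kill} is at
least $T(v)p(2v)\ge\min\{T(v)/2,T(v)^{1/2}\}$, which tends to infinity.

$(ii)$ Put $p(x)=\min\{1/2,Q(x^{1/2})\}$, so that $\int_1^\infty p(x)\,dx/x=\infty$.
By monotonicity, the sum in \eqref{eq:kill} is at least a positive constant times
the integral of $p(x)/x$ over $[2\rho^{2(T-1)}v,2v]$. It therefore diverges if
$\rho^{2T}v\to\infty$ slowly enough. To bound the tails of $K_x$, note that the
accepted moves contribute at most $Ce^{-y/C}$, by Example~\ref{ex:gauss}. If
$y\le x^{1/2}$, the restart contributes at most $p(x)\le Q(y)$. If
$y>x^{1/2}\ge1/\rho$, then $|\xi|>y$ forces the new state to exceed $y$, so the
restart contributes at most $Ce^{-y}$.\qed

\subsection{Proofs of Theorem~\ref{thm:iff} and
Proposition~\ref{prop:check}}\label{sec:proof3}
Write $r=r_t(v)=(\alpha_tv)^{1-\beta}$. By homogeneity, and since
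$a(\bm\omega_t)=1$,
\[
\psi^a_{t,v}(\bm z)=r\{a(\bm\omega_t+\bm\omega_t^\beta\bm z/r)-a(\bm\omega_t)\},
\qquad \psi^b_{t,v}(\bm z)=b(\bm\omega_t+\bm\omega_t^\beta\bm z/r).
\]
Both $\nabla a$ and $b$ are uniformly continuous on a compact neighbourhood of
$\{\bm\omega_t\}$. This gives $C_2(i)$, with the coefficients \eqref{eq:lin}.
Euler's identity for $a$ gives
\begin{equation}\label{eq:euler}
\alpha_t^{1-\beta}=\sum_{i=1}^k\phi_{t,i}\,\alpha_{t-i}^{1-\beta},
\qquad\text{so that}\qquad
\bm\alpha_t^{1-\beta}=\bm J_{t,s}\,\bm\alpha_s^{1-\beta}.
\end{equation}
The ratios $\alpha_t/\alpha_{t-1}$ are bounded away from $0$ and $\infty$, by
Assumption $H$.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Stability is precisely $C_3(i)$. Together with \eqref{eq:euler} it gives
$\alpha_t^{1-\beta}\le C\theta^{t-s}\alpha_s^{1-\beta}$, which is $C_3(ii)$. This
proves $(ii)$. Part $(iii)$ follows from $(i)$, $(ii)$ and
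Theorem~\ref{thm:main}. The last sentence of $(i)$ follows from the first and
\eqref{eq:tight}.

Suppose that the recurrence is stable and that $K$ has a logarithmic moment. By
Lemma~\ref{lem:inputs},
$|\bm Z_t|\le C|\bm Z_{k-1}|+C\sum_{j=k}^t\theta^{t-j}|\eps_j|$. The series
$\sum_{i\ge0}\theta^i|\eps_{k+i}|$ converges almost surely, by the Borel--Cantelli
lemma. Hence $\{Z_t\}$ is tight.

Conversely, let $\{Z_t\}$ be tight. We use the representation
$\bm Z_t=\bm J_{t,k-1}\bm Z_{k-1}+\sum_{j=k}^t\sigma_j\eps_j\bm J_{t,j}\bm e$.

\emph{Step 1: square summability.} Let $c_{tj}$ be the last coordinate of
$\sigma_j\bm J_{t,j}\bm e$, and let $\chi$ be the characteristic function of $K$.
Since $K$ is non-degenerate, there are $\kappa,w_1>0$ with
$|\chi(w)|\le\exp(-\kappa w^2)$ for $|w|\le w_1$. By tightness there is $w_0>0$
such that, for all $t\ge k$ and $|w|\le w_0$,
\[
\prod_{j=k}^t|\chi(wc_{tj})|\ge|\EE\exp(\mathrm iwZ_t)|>\exp(-\kappa w_1^2).
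\]
No $|c_{tj}|$ can be as large as $w_1/w_0$, as the choice $w=w_1/|c_{tj}|$ shows.
Taking $w=w_0$ then gives $\sum_jc_{tj}^2\le(w_1/w_0)^2$. The coordinates of
$\sigma_j\bm J_{t,j}\bm e$ are $c_{t-k+1,j},\dots,c_{tj}$, where $c_{ij}=0$ for
$i<j$. Therefore $\sup_t\sum_{j=k}^t|\bm J_{t,j}\bm e|^2<\infty$.

\emph{Step 2: stability.} Let $s\ge2k-1$ and $\bm z\in\RR^k$. Consider the sequence
that vanishes up to time $s-k$ and has window $\bm z$ at time $s$. Its inputs at
times $s-k+1,\dots,s$ are at most $(1+\Lambda)|\bm z|$ in modulus. Hence
\begin{equation}\label{eq:control}
|\bm J_{t,s}|\le(1+\Lambda)\sum_{j=s-k+1}^s|\bm J_{t,j}\bm e|,\qquad
t\ge s\ge2k-1 .
\end{equation}
By Step 1 there is $D$ with $\sum_{s=2k-1}^t|\bm J_{t,s}|^2\le D$ for all $t$. In
particular each term is at most $D$, and so
\[
(t-s+1)|\bm J_{t,s}|^2\le\sum_{j=s}^t|\bm J_{t,j}|^2|\bm J_{j,s}|^2\le D^2 .
\]
Thus $|\bm J_{s+n,s}|\le1/2$ for $s\ge2k-1$ and $n\ge4D^2$. Since the $\bm J_t$ are
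bounded, the recurrence is stable.

\emph{Step 3: the logarithmic moment.} By \eqref{eq:euler} and the lower bound on
$\alpha_t/\alpha_{t-1}$, there is $c\in(0,1)$ with $|\bm J_{t,s}|\ge c^{t-s}$. By
\eqref{eq:control}, each block $\{s-k+1,\dots,s\}$ with $2k-1\le s\le t$ contains
an index $j$ with $|\sigma_j\bm J_{t,j}\bm e|\ge c^{t-s}/C$.

Let $\tilde\eps_j=\eps_j-\eps'_j$, where $\{\eps'_j\}$ is an independent copy of
$\{\eps_j\}$. The sums $\bm S_t=\sum_j\sigma_j\tilde\eps_j\bm J_{t,j}\bm e$ are
tight, being differences of two copies of $\bm Z_t$. Choose $M$ with
$\PP(|\bm S_t|>M)\le1/4$ for all $t$. L\'evy's inequality for independent symmetric
random vectors gives
\[
\PP\Big(\max_j|\sigma_j\tilde\eps_j\bm J_{t,j}\bm e|>M\Big)
\le2\,\PP(|\bm S_t|>M)\le1/2 .
\]
By independence, $\sum_j\PP(|\sigma_j\tilde\eps_j\bm J_{t,j}\bm e|>M)\le\log2$. Use
the disjoint blocks with $s=t-ik$ and let $t\to\infty$. This gives
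$\sum_{i\ge0}\PP(|\tilde\eps_k|>CMc^{-ik})\le\log2$. Hence
$\EE\log^+|\tilde\eps_k|<\infty$, and Fubini's theorem gives
$\EE\log^+|\eps_k|<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:check}]
$(i)$ Put $f(\lambda)=a(\lambda^{-k},\dots,\lambda^{-1})$. Monotonicity and
homogeneity give $f(\lambda')\le(\lambda/\lambda')f(\lambda)$ for
$\lambda'>\lambda$. So $f$ decreases strictly and continuously from $\infty$ to
$0$. The root is therefore unique, and it is less than one exactly when $f(1)<1$.
Positive multiples of $\lambda^t$ solve $\alpha_t=a(\bm\alpha_{t-1})$, and by
monotonicity $\alpha_t$ stays between two of them.

Stability forces $\lambda<1$, by Theorem~\ref{thm:iff}$(ii)$. Conversely, let
$\lambda<1$ and $z_t=\sum_i\phi_{t,i}z_{t-i}$. Since $\phi_{t,i}\ge0$, identity
\eqref{eq:euler} shows that $z_t/\alpha_t^{1-\beta}$ is a convex combination of its
$k$ predecessors. Hence $|\bm z_t|\le C\lambda^{(1-\beta)(t-s)}|\bm z_s|$, and the
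recurrence is stable.

Now let the partial derivatives be positive, and put
$y_t=\log(\alpha_t/\lambda^t)$. By the mean value theorem in logarithmic
coordinates and Euler's identity, $y_t$ is a convex combination of its $k$
predecessors. By compactness, the weights are bounded below by some $p>0$. The
intervals spanned by successive windows are thus nested, and their lengths shrink
by a factor $1-p^k$ every $k$ steps. So $y_t$ converges.

$(ii)$ The matrices $\bm J_t$ converge to the companion matrix $\bm J$ of the
polynomial. Stability gives $|\bm J^n|\le C\theta^n$, so the spectral radius of
$\bm J$ is less than one. Conversely, if $|\bm J^n|<1/2$, then
$|\bm J_{s+n,s}|\le1/2$ for all large $s$, which gives stability.

If $\{Z_t\}$ is tight, then $\bm Z_{T+t}$ differs from $\bm Z^{T-m,\bm0}_{T+t}$ by at
most $C\theta^{m+t}|\bm Z_{T-m}|$. As $T\to\infty$, the second process converges in
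distribution to the autoregression started from zero at time $-m$. As
$m\to\infty$, this converges to the stationary solution, whose moving average
series converges because $K$ has a logarithmic moment.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:scale}}
Apply Section~\ref{sec:theory} to $\{\log X_t\}$, with initial value $V=\log v$,
location functional $\log b(e^{\bm y})$ and unit scale functional. Then
$r_t=\beta_tV$, and $C_1$ and $C_3(ii)$ are immediate. If
$1+|\bm z|\le\eta r_t$ and $\eta$ is small, all coordinates of
$\bm A_t(V,\bm z)$ are at least $(1-\eta)r_t$. So $C_2(ii)$ and $C_4$ follow from
the hypotheses.

Each index $j\in\{t-k,\dots,t-1\}$ has either $\beta_j=\beta_t/\beta$ or
$\beta_j=\beta_t$. Call $j$ leading in the first case, and note that $t-k$ is
leading. By homogeneity, $\psi^a_{t,V}(\bm z)=\log b(\bm w)$, where $w_j=e^{z_j}$
for leading $j$ and $w_j=\exp\{z_j-(1/\beta-1)r_t\}$ otherwise. Let
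$\psi_t(\bm z)$ be the same expression with the non-leading $w_j$ replaced by zero,
and let $\sigma_t=1$. When $1+|\bm z|\le\eta r_t$ and $\eta$ is small, the ratio of
a non-leading to a leading coordinate of $\bm w$ is at most
$\exp\{-(1/\beta-1-2\eta)/\eta\}$. Homogeneity and the uniform continuity of
$\log b$ on $\{\bm w\ge\bm0:|\bm w|=1\}$ now give $C_2(i)$.

Since $b$ is non-decreasing and $\beta$-homogeneous, $\psi_t$ is $\beta$-Lipschitz.
The distance between two windows driven by the same inputs thus never increases,
and it shrinks by a factor $\beta$ every $k$ steps. This is $C_3(i)$, with
$\theta=\beta^{1/k}$. The conclusions follow from Theorem~\ref{thm:main} and
Corollary~\ref{cor:cutoff}$(i)$, applied with $\alpha_t=\beta_t$ and scale exponent
zero.\qed

\subsection{Proof of Proposition~\ref{prop:AD}}
The functional $a$ is $1$-Lipschitz. Let $M_{s,t}$ and $m_{s,t}$ be the largest and
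smallest coordinates of $\bm Z^{s,\bm0}_t$. The assumptions on $a$ make $M_{s,t}$
subadditive and $m_{s,t}$ superadditive. Both arrays are stationary, and are bounded
in modulus by $\sum_{j=s+1}^t(|a(\bm0)|+|\eps_j|)$. By the subadditive ergodic
theorem \citep{kingman}, $M_{k-1,t}/t$ and $m_{k-1,t}/t$ converge to finite
constants, almost surely and in $L^1$.

To see that these constants agree, put $Z^0=Z^{k-1,\bm0}$. The variable $Z^0_t$ is
a $1$-Lipschitz function of each innovation. Truncating the innovations at $\pm y$
changes it by at most $t\,\EE(|\eps_k|-y)_+$ in $L^1$. The truncated version has
variance at most $2ty^2$, by the Efron--Stein inequality. Hence
$\EE|Z^0_t-\EE Z^0_t|=o(t)$. Moreover, $Z^0_{t+1}$ is within $|Z^0_k|$ of
$Z^{k,\bm0}_{t+1}$, which has the law of $Z^0_t$. So
$\EE Z^0_{t+1}-\EE Z^0_t$ is bounded, and $M_{k-1,t}-m_{k-1,t}=o(t)$ in $L^1$. Since
$|Z_t-Z^0_t|\le|\bm Z_{k-1}|$, we obtain $Z_t/t\to-\gamma$.

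With probability tending to one, $|Z_t+\gamma t|\le cv/4$ for all $t\le sv$. Let
$\tau$ be the first $t$ with $|X_t-v-Z_t|>cv/4$. On the preceding event, for large
$v$ and $k\le t\le\min(\tau,sv)$, the window $\bm X_{t-1}$ lies in $[r,2r]^k$ with
$r=v-\gamma t-cv/2\ge cv$. Let $I_t$ be the indicator that
$\bm X_{t-1}\in[r,2r]^k$ for some $r\ge cv$. The Lipschitz property then gives
\[
\max_{t\le\min(\tau,sv)}|X_t-v-Z_t|
\le|\bm W_{k-1}-\bm Z_{k-1}|+\sum_{k\le t\le sv}I_t\,|\xi_t-\eps_t| .
\]
The first term is $o_p(1)$, and the sum has mean at most $sv\Delta(cv)=o(v)$. Hence
$\tau>sv$ with probability tending to one, and the stated bound follows.\qed

\begin{thebibliography}{99}
\bibitem[Barrera et~al.(2020)]{bhp} Barrera, G., H\"ogele, M.~A. and Pardo, J.~C.
(2020). The cutoff phenomenon in total variation for nonlinear Langevin systems
with small layered stable noise. arXiv:2011.10806.
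\bibitem[Barrera and Liu(2018)]{bl} Barrera, G. and Liu, S. (2018). A switch
convergence for a small perturbation of a linear recurrence equation.
arXiv:1810.09562.
\bibitem[Bougerol and Picard(1992)]{bp} Bougerol, P. and Picard, N. (1992). Strict
stationarity of generalized autoregressive processes. \emph{Ann. Probab.} 20,
1714--1730.
\bibitem[Casey and Papastathopoulos(2023)]{cp} Casey, A. and Papastathopoulos, I.
(2023). Decomposable tail graphical models. arXiv:2302.05182.
\bibitem[Datko(1972)]{datko} Datko, R. (1972). Uniform asymptotic stability of
evolutionary processes in a Banach space. \emph{SIAM J. Math. Anal.} 3, 428--445.
\bibitem[Feng et~al.(2023)]{fqz} Feng, C., Qu, B. and Zhao, H. (2023). Entrance
measures for semigroups of time-inhomogeneous SDEs: possibly degenerate and
expanding. arXiv:2307.07891.
\bibitem[Gerencs\'er and Ottolini(2022)]{go} Gerencs\'er, B. and Ottolini, A.
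(2022). Cutoff for a class of auto-regressive models with vanishing additive noise.
arXiv:2209.01474.
\bibitem[Heffernan and Tawn(2004)]{ht} Heffernan, J.~E. and Tawn, J.~A. (2004). A
conditional approach for multivariate extreme values. \emph{J. R. Statist. Soc. B}
66, 497--546.
\bibitem[Janssen and Segers(2014)]{js} Janssen, A. and Segers, J. (2014). Markov
tail chains. \emph{J. Appl. Probab.} 51, 1133--1153.
\bibitem[Kingman(1968)]{kingman} Kingman, J.~F.~C. (1968). The ergodic theory of
subadditive stochastic processes. \emph{J. R. Statist. Soc. B} 30, 499--510.
\bibitem[Kulik and Soulier(2015)]{ks} Kulik, R. and Soulier, P. (2015). Heavy
tailed time series with extremal independence. \emph{Extremes} 18, 273--299.
\bibitem[Papastathopoulos et~al.(2019)]{pct} Papastathopoulos, I., Casey, A. and
Tawn, J.~A. (2019). Hidden tail chains and recurrence equations for dependence
parameters associated with extremes of higher-order Markov chains.
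arXiv:1903.04059. Journal version in \emph{Adv. Appl. Probab.}, published online in
2024. Our numbering refers to the arXiv version.
\bibitem[Papastathopoulos et~al.(2017)]{pstb} Papastathopoulos, I., Strokorb, K.,
Tawn, J.~A. and Butler, A. (2017). Extreme events of Markov chains. \emph{Adv.
Appl. Probab.} 49, 134--161.
\bibitem[Papastathopoulos and Wadsworth(2026)]{pw} Papastathopoulos, I. and
Wadsworth, J.~L. (2026). Geometric extremal graphical models and coefficients of
extremal dependence on block graphs. arXiv:2601.00239.
\bibitem[Perfekt(1994)]{perfekt} Perfekt, R. (1994). Extremal behaviour of
stationary Markov chains with applications. \emph{Ann. Appl. Probab.} 4, 529--548.
\bibitem[Smith(1992)]{smith} Smith, R.~L. (1992). The extremal index for a Markov
chain. \emph{J. Appl. Probab.} 29, 37--45.
\bibitem[Vincent(1997)]{vincent} Vincent, J.-M. (1997). Some ergodic results on
stochastic iterative discrete events systems. \emph{Discrete Event Dyn. Syst.} 7,
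209--232.
\bibitem[Yun(1998)]{yun} Yun, S. (1998). The extremal index of a higher-order
stationary Markov chain. \emph{Ann. Appl. Probab.} 8, 408--437.
\end{thebibliography}
\end{document}
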